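# The path group construction for non-abelian extensions, and Lie's third theorem for sections of Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vizman's path group construction integrates abelian extensions of locally convex Lie algebras with discrete periods. We extend it to every topologically split extension whose kernel is the Lie algebra of a regular Lie group. We obtain a necessary and sufficient integrability criterion, explicit formulas for the group, and a classification over non-simply connected bases, where a new obstruction appears. As an application of the method, the sections of any Lie algebroid over a closed manifold, integrable or not, form the Lie algebra of a regular Lie group.

## 1. Introduction

Lie groups are modelled on Hausdorff locally convex spaces, and $I=[0,1]$. We write $\delta f=f^{-1}df$; for a path, $\delta g=g^{-1}\dot g$. A Lie group is *regular* if every smooth curve $\xi$ in its Lie algebra equals $\delta g$ for a path $g$ starting at $1$, and $g(1)$ depends smoothly on $\xi$. Lie group extensions are required to be locally trivial smooth principal bundles.

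Let $G$ be a connected Lie group, not necessarily regular, with Lie algebra $\mathfrak g$. Let $PG\supset\Omega G\supset\Omega_0G$ be the groups of smooth paths starting at $1$, of loops, and of null-homotopic loops. Thus $\tilde G=PG/\Omega_0G$. Let
$$0\to\mathfrak n\to\mathfrak e\xrightarrow{\,q\,}\mathfrak g\to0$$
be an extension of locally convex Lie algebras with a continuous linear section $\sigma$, and put
$$S(x)=\operatorname{ad}(\sigma x)|_{\mathfrak n},\qquad \omega(x,y)=[\sigma x,\sigma y]-\sigma[x,y].$$
We assume that $\mathfrak n$ is the Lie algebra of a connected, simply connected regular Lie group $N$. For abelian $\mathfrak n$ this just means that $\mathfrak n$ is Mackey complete. The connected regular groups with Lie algebra $\mathfrak n$ are the quotients $N_\Gamma=N/\Gamma$ by discrete central subgroups.

### Known results

- **Abelian kernels.** If $\mathfrak n$ is a smooth $G$-module, Neeb [N1, N2] showed that the obstructions to integrability are a period homomorphism on $\pi_2(G)$ and a flux homomorphism on $\pi_1(G)$. Vizman [V, Theorem 1] realized the extension of $\tilde G$ explicitly as $(\mathfrak n/\Gamma\rtimes_cPG)/\operatorname{Graph}(\lambda)$; see also Hekmati [H]. Wockel and Zhu [WZ] treated central extensions with non-discrete periods using Lie 2-groups.
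- **Non-abelian kernels.** Neeb [N3, §IV] reduced the problem to an abelian extension of an auxiliary group under two hypotheses: a compatible smooth outer action of $G$ on the kernel group is already given, and the centre of the kernel group is a split Lie subgroup. His introduction poses the problem of finding criteria directly in terms of $G$, the kernel and the outer action. A period criterion is also known for locally exponential Lie algebras [GN, §15.5].
- **Lie algebroids.** The sections of an *integrable* Lie algebroid over a closed manifold integrate to a regular group of bisections [R, SW1].

### New results

Our criterion has two ingredients. The first is the solvability of a linear differential equation.

**(T)** There are linear automorphisms $T_g(t)$ of $\mathfrak n$, for $g\in PG$ and $t\in I$, such that $(g,t,v)\mapsto T_g(t)^{\pm1}v$ is smooth and
$$T_g(0)=\mathrm{id},\qquad \partial_tT_g(t)=T_g(t)\,S(\delta g(t)).$$

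These operators are unique and preserve brackets (§3). Let $\tau_g\in\operatorname{Aut}(N)$ integrate $T_g(1)$. Call a subgroup of $N$ *invariant* if every $\tau_g$ maps it onto itself.

The second ingredient is a non-abelian period. Write $\operatorname{Pexp}\int_0^1\beta(s)\,ds=m(1)$, where $m\in PN$ solves $\dot m\,m^{-1}=\beta$. For a smooth path $s\mapsto h_s$ in $\Omega G$ with $h_0=1$, and for $f,g\in PG$, define
$$\operatorname{Hol}(h)=\operatorname{Pexp}\int_0^1\Big(\int_0^1T_{h_s}(t)\,\omega(\delta_sh,\delta_th)\,dt\Big)ds,\tag{1}$$
$$c(f,g)=\operatorname{Pexp}\int_0^1\Big(\int_0^sT_f(s)T_g(t)\,\omega\big(\operatorname{Ad}(g(t))^{-1}\delta f(s),\delta g(t)\big)\,dt\Big)ds.\tag{2}$$

**Theorem A.**

1. *If (T) holds, then $\operatorname{Hol}$, restricted to paths with $h_1=1$, induces a homomorphism $\operatorname{per}:\pi_2(G)\to Z(N)$. Condition (T) and the image $\Pi$ of $\operatorname{per}$ are independent of $\sigma$.*
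2. *Let $\Gamma\subset N$ be discrete and central. An extension of $\tilde G$ by $N_\Gamma$ integrating $\mathfrak e$ exists if and only if (T) holds, $\Pi\subset\Gamma$, and $\Gamma$ is invariant. Such a $\Gamma$ exists if and only if (T) holds and $\Pi$ is discrete.*
3. *For such a $\Gamma$, the product*
$$(n,f)(n',g)=\big(n\,\tau_f(n')\,c(f,g),\ fg\big)$$
*makes $N_\Gamma\times PG$ a Lie group $N_\Gamma\rtimes_cPG$. The map $\lambda:\Omega_0G\to N_\Gamma$, $\lambda(h_1)=\operatorname{Hol}(h)^{-1}$, is well defined and smooth, and its graph is a normal subgroup. The extension in (2) is unique up to isomorphism and equals*
$$E_\Gamma=(N_\Gamma\rtimes_cPG)/\operatorname{Graph}(\lambda).$$

If $\mathfrak n$ is abelian and a smooth $G$-module, then $T_g(t)$ is the action of $g(t)$ and $\operatorname{Pexp}\int$ is an ordinary integral. Formulas (1) and (2) become Vizman's formulas, and part 3 contains her Theorem 1. In general, Theorem A needs neither an outer action of $G$ nor a hypothesis on $Z(N)$. A compatible outer action implies (T) (Proposition 6), so Theorem A solves Neeb's problem for connected regular kernels over $\tilde G$. The next theorem treats $G$ itself.

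**Theorem B.** *Let $\Gamma$ be as in Theorem A(2), and let $Z$ be the group of central elements of $E_\Gamma$ lying over $\pi_1(G)\subset\tilde G$. Extensions of $G$ by $N_\Gamma$ integrating $\mathfrak e$, up to isomorphisms inducing $\mathrm{id}_{\mathfrak e}$, correspond bijectively to homomorphic sections of $Z\to\pi_1(G)$. They exist if and only if both of the following hold.*

1. *(Flux.) For each $g\in\Omega G$, the automorphism $\operatorname{Ad}[(1,g)]$ of $\mathfrak e$ lies in $\operatorname{Ad}(N_\Gamma)$. Equivalently, $Z\to\pi_1(G)$ is onto.*
2. *The class of $Z$ in $\operatorname{Ext}_{\mathbb Z}(\pi_1(G),Z\cap N_\Gamma)$ vanishes.*

*The second condition follows from the first for abelian $\mathfrak n$, but not in general.*

**Theorem C.** *If $G$ is regular, then $\mathfrak e$ is the Lie algebra of some regular Lie group if and only if (T) holds and $\Pi$ is discrete.*

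**Theorem D.** *Let $\mathcal A$ be any finite-rank Lie algebroid over a closed manifold $M$, with anchor $\rho$.*

1. *The Lie algebra $\operatorname{Sec}(\mathcal A)$ of smooth sections is the Lie algebra of a regular Fréchet–Lie group.*
2. *If $M$ is connected and $\mathcal A$ is transitive, the extension $\operatorname{Sec}(\ker\rho)\to\operatorname{Sec}(\mathcal A)\to\mathfrak X(M)$ satisfies (T) and has discrete period group. Hence Theorem A integrates it to an extension of the universal cover of $\operatorname{Diff}(M)_0$.*

Thus the failure of Lie's third theorem for algebroids [CF] never passes to their Lie algebras of sections over a closed base.

The idea of integrating a bracket by curves modulo homotopy comes from Duistermaat–Kolk [DK] and Crainic–Fernandes [CF]. Brahic [B] used it for extensions of finite-dimensional algebroids, and (T) is the analogue of his complete connections. Theorem D also uses an argument of Gottlieb [Go].

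### Standard facts

We use the following; see [N4, §§II–III], [N1, Appendix A] and [GN].

- We have $\delta(fg)=\operatorname{Ad}(g)^{-1}\delta f+\delta g$. The form $\beta=\delta f$ satisfies the Maurer–Cartan equation $d\beta+\frac12[\beta,\beta]=0$. On a connected manifold it determines $f$ up to a left translation.
- For a regular group, every Maurer–Cartan form on a convex domain is a logarithmic derivative. Its Lie algebra is Mackey complete. Lie algebra homomorphisms integrate when the source group is simply connected and the target group is regular.
- $PG$ is a contractible Lie group, and $PG\to\tilde G$ has smooth local sections. A map $Q\to PG$ is smooth if and only if the associated map $Q\times I\to G$ is. Homotopy groups can be computed with smooth maps and smooth homotopies.

## 2. A group of curves

In this section $\mathfrak e$ is any locally convex Lie algebra. A *family* is a smooth map $\xi:Q\times I\to\mathfrak e$, where $Q$ is a locally convex manifold or a cube. The symbols $d$ and $\delta_Q$ denote differentiation along $Q$.

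Call $\xi$ *good* if there are linear automorphisms $R_\xi(t)$ of $\mathfrak e$ and $\mathfrak e$-valued 1-forms $B_\xi(t)$ on $Q$ with
$$\partial_tR_\xi=R_\xi\operatorname{ad}\xi,\quad R_\xi(0)=\mathrm{id},\qquad \partial_tB_\xi=d\xi-[\xi,B_\xi],\quad B_\xi(0)=0.$$
Here $R_\xi^{\pm1}X$ and $B_\xi$ must be jointly smooth in all variables. For example, if $\xi=\delta\gamma$ for a family of paths $\gamma$ starting at $1$ in a Lie group, then $R_\xi=\operatorname{Ad}\gamma$ and $B_\xi=\delta_Q\gamma$.

For good $\xi$ we have a uniqueness principle:

**(U)** If $\partial_tv=-[\xi,v]$ and $v(0)=0$, then $v=0$.

Indeed, $R_\xi v$ is constant in $t$. Hence $R_\xi$ and $B_\xi$ are unique. Applying (U) to $[R_\xi^{-1}X,R_\xi^{-1}Y]-R_\xi^{-1}[X,Y]$ shows that $R_\xi(t)$ preserves brackets.

**Lemma 1.** *For good $\xi$, we have $dR_\xi=R_\xi\operatorname{ad}B_\xi$, and $B_\xi(t)$ satisfies the Maurer–Cartan equation. The good families over $Q$ form a group under*
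$$\xi*\eta=R_\eta^{-1}\xi+\eta,\qquad \xi^{-1}=-R_\xi\xi,$$
*and*
$$R_{\xi*\eta}=R_\xi R_\eta,\qquad B_{\xi*\eta}=R_\eta^{-1}B_\xi+B_\eta.\tag{3}$$

*Proof.* Drop the subscript $\xi$. Put $v=R^{-1}X$ and $w=dv+[B,v]$. Then
$$\partial_tw=-[d\xi,v]-[\xi,dv]+[d\xi-[\xi,B],v]-[B,[\xi,v]]=-[\xi,w].$$
So $w=0$ by (U), which is the formula for $dR$. For $F=dB+\frac12[B,B]$, the terms containing $d\xi$ cancel in $\partial_tF$, and the Jacobi identity gives $\partial_tF=-[\xi,F]$. So $F=0$.

Next, $\partial_t(R_\xi R_\eta)=R_\xi R_\eta\operatorname{ad}(\xi*\eta)$. For $B'=R_\eta^{-1}B_\xi+B_\eta$ we have
$$\partial_tB'=R_\eta^{-1}(d\xi-[\xi,B_\xi])+d\eta-[\eta,B'].$$
Since $d(R_\eta^{-1}\xi)=R_\eta^{-1}d\xi+[R_\eta^{-1}\xi,B_\eta]$, this equals $d(\xi*\eta)-[\xi*\eta,B']$. This proves (3).

The pair $(R^{-1},-RB)$ solves the equations for $-R\xi$; both sides of the equation for the form equal $-R\,d\xi$. The group axioms now follow from (3). ∎

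Fix a class of good families, called *admissible*, which is closed under products, inverses and smooth changes of parameter. Let $\mathcal E$ be the group of admissible curves, that is, families over a point. For an admissible family $u$ put
$$\Theta(u)=B_u(1)\in\Omega^1(Q,\mathfrak e).$$
Let $\mathcal E_0$ be the set of endpoints $u_1$ of admissible families $(u_s)_{s\in I}$ with $u_0=0$ and $\Theta(u)=0$.

**Lemma 2.** *The set $\mathcal E_0$ is a normal subgroup, and $\xi\mapsto R_\xi(1)$ descends to $E:=\mathcal E/\mathcal E_0$. If $u,v$ are admissible over $I$, $u_0=v_0$ and $\Theta(u)=\Theta(v)$, then $[u_1]=[v_1]$ in $E$.*

*Proof.* By (3), $\mathcal E_0$ is a subgroup, and for fixed $\xi\in\mathcal E$,
$$\Theta(\xi*u)=\Theta(u),\qquad\Theta(\xi*u*\xi^{-1})=R_\xi(1)\Theta(u).\tag{4}$$
This gives normality. If $\Theta(u)=0$, then $R_{u_s}(1)$ is constant in $s$ by Lemma 1. For the last claim, (3) gives $\Theta(u*v^{-1})=0$. ∎

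We also record that the family $\xi^{(s)}(t)=s\,\xi(st)$ has $B(t)=t\,\xi(st)\,ds$, as substitution shows. Therefore
$$\Theta\big(s\mapsto\xi^{(s)}\big)=\xi(s)\,ds.\tag{5}$$

## 3. The period homomorphism

Return to the extension of §1 and assume (T). The argument following (U) shows that $T_g(t)$ is unique and preserves brackets.

Call a family $\xi$ admissible if $q\xi=\delta g$ for a smooth map $g:Q\to PG$. This $g$ is unique. Write $\hat g=\sigma\delta g$.

**Lemma 3.** *Admissible families are good, with $qR_\xi=\operatorname{Ad}(g)q$ and $qB_\xi=\delta_Qg$. Each has the form $\xi=\delta n*\hat g$ for a unique smooth $n:Q\to PN$. Moreover, $R_{\delta n}|_{\mathfrak n}=\operatorname{Ad}n$, $B_{\delta n}=\delta_Qn$, $R_{\hat g}|_{\mathfrak n}=T_g$, and*
$$R_{\hat g}(t)^{-1}\sigma x=\sigma\operatorname{Ad}(g(t))^{-1}x+T_g(t)^{-1}\int_0^tT_g\,\omega(\operatorname{Ad}(g)^{-1}x,\delta g),\tag{6}$$
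$$B_{\hat g}(t)=\sigma\delta_Qg(t)+T_g(t)^{-1}\int_0^tT_g\,\omega(\delta_Qg,\delta g).\tag{7}$$

*Proof.* By regularity of $N$, there is a unique smooth $n$ with $\delta n=T_g(\xi-\hat g)$. Then $W=\operatorname{Ad}(n)T_g$ satisfies $\partial_tW=W\operatorname{ad}\xi$ on $\mathfrak n$.

Consider the problem $\partial_tv=w-[\xi,v]$, $v(t_0)=v_0$ in $\mathfrak e$. Suppose that $y$ solves its projection to $\mathfrak g$. Then $r=w-[\xi,\sigma y]-\sigma\partial_ty$ takes values in $\mathfrak n$, and
$$v=\sigma y+W^{-1}\Big(W(t_0)(v_0-\sigma qv_0)+\int_{t_0}^tWr\Big)$$
is a solution, smooth in all parameters. It is unique: if $v'$ is a difference of two solutions, then $\operatorname{Ad}(g)qv'$ is constant, so $qv'=0$, and then $Wv'$ is constant.

For $w=0$, take $y=\operatorname{Ad}(g(t)^{-1}g(t_0))qv_0$. The solution operators from $t$ to $0$ and from $0$ to $t$ are mutually inverse, and give $R_\xi(t)$ and $R_\xi(t)^{-1}$. For $w=d\xi$, take $y=\delta_Qg$ to obtain $B_\xi$. When $\xi=\hat g$, both choices give $r=\omega(y,\delta g)$, proving (6) and (7). The remaining statements follow from uniqueness. ∎

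In particular, admissible families are closed under products and inverses, so §2 applies. Sending $\xi$ to the class of $g$ defines a surjective homomorphism $p:E\to\tilde G$. It is well defined because $q\Theta(u)=\delta_Qg(1)$.

The map $n\mapsto\delta n$ is a homomorphism $PN\to\mathcal E$. Homotopies with fixed endpoints give families with $\Theta=0$. As $N$ is simply connected, we obtain a homomorphism
$$j:N\to E,\qquad j(n(1))=[\delta n].$$

**Lemma 4.** *Let $u$ be admissible over a convex domain $Q$, with $p[u]$ constant, and let $x_0\in Q$. Then $\Theta(u)=\delta m$ for a smooth $m:Q\to N$ with $m(x_0)=1$, and $[u_x]=[u_{x_0}]\,j(m(x))$.*

*Proof.* The form $\Theta(u)$ is $\mathfrak n$-valued and Maurer–Cartan, so $m$ exists. Restricting to a segment, assume that $Q=I$ and $x_0=0$. The family $v_s=u_0*\delta_t(m(st))$ has $v_0=u_0$ and $\Theta(v)=\delta m$. Apply Lemma 2. ∎

**Proposition 5.** *Theorem A(1) holds, and the sequence*
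$$\pi_2(G)\xrightarrow{\operatorname{per}}N\xrightarrow{\,j\,}E\xrightarrow{\,p\,}\tilde G\to1$$
*is exact. Furthermore,*
$$[\hat h_1]=j(\operatorname{Hol}h),\qquad[\hat g]\,j(n)\,[\hat g]^{-1}=j(\tau_gn).\tag{8}$$

*Proof.* Let $h$ be a path in $\Omega G$ starting at $1$. Lemma 4 gives $\Theta(\hat h)=\delta m$ and $[\hat h_s]=j(m(s))$. Applying $R(1)$ yields $T_{h_s}(1)=\operatorname{Ad}m(s)$. By (7), $\dot m\,m^{-1}=\operatorname{Ad}(m)\delta m$ is the inner integral in (1). Hence $m(1)=\operatorname{Hol}h$, which proves the first formula in (8).

For the second, take $n\in PN$ and apply Lemma 4 to $u_s=\hat g*\delta_t(n(st))*\hat g^{-1}$. By (4), $\Theta(u)=T_g(1)\delta n=\delta(\tau_gn)$.

Given a homotopy of paths $h$ with fixed endpoints, apply Lemma 4 on $I^2$. The resulting map to $N$ is constant on the two edges where the family is constant. So $\operatorname{Hol}$ is homotopy invariant. Concatenating loops in $\Omega G$, taken stationary near their endpoints, concatenates the forms $\delta m$ and thus multiplies the values $m(1)$. So $\operatorname{per}$ is a homomorphism on $\pi_1(\Omega G)=\pi_2(G)$, and $\Pi\subset\ker j$ by (8).

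Conversely, suppose that $n\in PN$ and $\delta n\in\mathcal E_0$, witnessed by a family $u$. Write $u_s=\delta n_s*\hat h_s$. Then $n_0=1$, $n_1=n$ and $h_0=h_1=1$. Also $h_s\in\Omega G$, since $q\Theta(u)=0$. With $m$ as above, (3) gives
$$0=\Theta(u)=\operatorname{Ad}(m(s))^{-1}\delta_s(n_s(1))+\delta m=\delta_s\big(n_s(1)\,m(s)\big).$$
Thus $n(1)=\operatorname{Hol}(h)^{-1}\in\Pi$, and $\Pi=\ker j$. Elements of $\ker j$ have trivial adjoint action by Lemma 2, so they are central.

If $p[\delta n*\hat g]=1$, then $g\in\Omega_0G$, and (8) shows that $[\delta n*\hat g]\in j(N)$. This proves exactness at $E$.

Finally, let $\sigma'$ be another section. The family $\sigma'\delta g$ over $Q=PG$ is admissible, so Lemma 3 gives (T) for $\sigma'$. The definitions of $E$ and $j$ do not involve $\sigma$, so neither does $\Pi=\ker j$. ∎

## 4. Proof of Theorem A(2) and A(3)

### Sufficiency

Let $\Gamma\supset\Pi$ be discrete, central and invariant. By (8) and Lemma 3, $j(\Gamma)$ is normal in $E$. Put $E_\Gamma=E/j(\Gamma)$, and write $\langle\xi\rangle$ for the class of $\xi$. Proposition 5 gives an exact sequence of groups
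$$1\to N_\Gamma\to E_\Gamma\to\tilde G\to1.$$
Applying Lemma 4 locally to $u*v^{-1}$ gives the following statement.

**(∗)** If $u,v$ are admissible over $Q$ and $p[u]=p[v]$, then $k=\langle u\rangle\langle v\rangle^{-1}:Q\to N_\Gamma$ is smooth, and $\Theta(u)=R_v(1)^{-1}\delta k+\Theta(v)$.

For each smooth local section $x\mapsto g_x$ of $PG\to\tilde G$, defined on an open set $U$, use
$$N_\Gamma\times U\to p^{-1}(U),\qquad(n,x)\mapsto n\langle\hat g_x\rangle$$
as a bundle chart. By (∗), the transition maps are smooth. So $E_\Gamma$ is a smooth principal $N_\Gamma$-bundle over $\tilde G$, and in particular is Hausdorff. Again by (∗), $\langle u\rangle$ is smooth for every admissible family $u$.

Conversely, the identity map of $E_\Gamma$ is locally of the form $\langle u\rangle$, because $PN\to N_\Gamma$ has smooth local sections. Admissible families are closed under products and inverses, so the group operations of $E_\Gamma$ are smooth.

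By (∗), the forms $\Theta(u)$ of these local lifts agree on overlaps. They define a Maurer–Cartan form $\kappa\in\Omega^1(E_\Gamma,\mathfrak e)$ with $\langle u\rangle^*\kappa=\Theta(u)$ for every admissible $u$. It is left invariant by (4). Hence $\kappa_1:L(E_\Gamma)\to\mathfrak e$ is a continuous Lie algebra homomorphism. It is the identity on $\mathfrak n$ and induces the identity on $\mathfrak g$. Both extensions are topologically split, so $\kappa_1$ is a topological isomorphism. Under this identification,
$$\delta\langle u\rangle=\Theta(u),\qquad\operatorname{Ad}\langle\xi\rangle=R_\xi(1).\tag{9}$$

If $\Pi$ is discrete, we may take $\Gamma=\Pi$. It is invariant by (8), since $\Pi=\ker j$.

### The explicit model

Put $\mu(n,g)=n\langle\hat g\rangle$. Then $(n,g)\mapsto(\mu(n,g),g)$ is a diffeomorphism from $N_\Gamma\times PG$ onto the pullback Lie group $E_\Gamma\times_{\tilde G}PG$. We compute the product in these coordinates.

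Write $\hat f*\hat g=\delta k*\widehat{fg}$ with $k\in PN$. Applying $R$ gives $T_fT_g=\operatorname{Ad}(k)T_{fg}$. Expanding both products gives
$$T_{fg}^{-1}\delta k=R_{\hat g}^{-1}\sigma\delta f-\sigma\operatorname{Ad}(g)^{-1}\delta f.$$
By (6), it follows that
$$(\dot k\,k^{-1})(s)=T_f(s)\int_0^sT_g(t)\,\omega\big(\operatorname{Ad}(g(t))^{-1}\delta f(s),\delta g(t)\big)\,dt.$$
So $k(1)=c(f,g)$. Together with (8), this gives the product stated in Theorem A(3).

The homomorphism $\mu$ has smooth local sections. By (8), its kernel is the graph of $\lambda(g)=\langle\hat g\rangle^{-1}$, $g\in\Omega_0G$. This map is smooth by (∗). Thus $E_\Gamma$ is the asserted Lie group quotient.

### Necessity and uniqueness

Let $N_\Gamma\to H\to G'$ be an extension integrating $\mathfrak e$, where $G'$ is $G$ or $\tilde G$. We do not assume (T). A local section of $H\to G'$ gives a smooth section of $PH\to PG$ near $1$. Since $PG$ is connected, $PH\to PG$ is onto and has smooth local sections $g\mapsto\bar g$ everywhere.

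Given a family $\xi$ with $q\xi=\delta g$, solve $\delta n=\operatorname{Ad}(\bar g)(\xi-\delta\bar g)$ in $PN_\Gamma$. Then $\gamma_\xi=n\bar g$ satisfies $\delta\gamma_\xi=\xi$. By uniqueness, these local solutions patch to a smooth family.

The operators $T_g=\operatorname{Ad}(\gamma_{\hat g})|_{\mathfrak n}$ verify (T). Moreover, $R_\xi=\operatorname{Ad}\gamma_\xi$ and $B_\xi=\delta_Q\gamma_\xi$. Hence $\xi\mapsto\gamma_\xi(1)$ induces a homomorphism $\Phi:E\to H$, and $\Phi j$ is the quotient map $N\to N_\Gamma$. Therefore $\Pi=\ker j\subset\Gamma$, and $\Gamma=\ker(\Phi j)$ is invariant by (8).

The induced homomorphism $\Phi:E_\Gamma\to H$ is smooth, is the identity on $N_\Gamma$ and on $\mathfrak e$, and covers $\tilde G\to G'$. For $G'=\tilde G$ it is a map of principal bundles over the identity, hence an isomorphism. ∎

### When (T) is automatic

A *smooth outer action* [N3] of $G$ on $N_\Gamma$ is a normalized map $\mathsf S:G\to\operatorname{Aut}(N_\Gamma)$ with
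$$\mathsf S(x)\mathsf S(y)=\operatorname{conj}(\mathsf w(x,y))\,\mathsf S(xy).$$
Here $\mathsf w$ is normalized and smooth near $(1,1)$, and $\mathsf S(x)^{\pm1}n$ is smooth in $(x,n)$ for $x$ near $1$. Call it *compatible* if the derivative at $1$ of $x\mapsto\ell(x):=L(\mathsf S(x))$ equals $S$ for some choice of $\sigma$.

**Proposition 6.** *Condition (T) holds if $\mathfrak n$ is a Banach–Lie algebra, or if a compatible smooth outer action exists.*

*Proof.* In the Banach case, $S$ is a continuous linear map into the Lie algebra of the regular group $GL(\mathfrak n)$, and (T) follows.

In the second case, differentiate the defining relation in $y$ at $y=1$. For paths $g$ near $1$ this gives
$$\partial_t\ell(g)=\ell(g)\big(S(\delta g)+\operatorname{ad}\nu_g\big),$$
where $\nu_g$ is $\mathfrak n$-valued and smooth in $g$. Then $T_g=\operatorname{Ad}(n)\ell(g)$, with $\delta n=-\ell(g)\nu_g$, solves the equation in (T).

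Near an arbitrary $g_0\in PG$, choose a fixed cover of $I$ by short overlapping intervals with left endpoints $t_i$. Apply this construction to $g(t_i)^{-1}g$ on each interval. Two solutions differ on an overlap by a left factor constant in $t$, so they glue, smoothly in $g$. ∎

## 5. Proofs of Theorems B and C

**Proof of Theorem B.** Let $H$ be an extension of $G$. The map $\Phi:E_\Gamma\to H$ of §4 is a surjective local diffeomorphism, determined by $L(\Phi)=\mathrm{id}$. Its kernel $D$ projects isomorphically onto $\pi_1(G)$. It is discrete and normal in a connected group, hence central. So $D$ is the image of a homomorphic section of $Z\to\pi_1(G)$.

Conversely, the image $D$ of such a section is central. It is discrete because it projects injectively onto a discrete subgroup of $\tilde G$. Thus $E_\Gamma/D$ is an extension of $G$ by $N_\Gamma$. These constructions are mutually inverse.

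The centre of the connected group $E_\Gamma$ is $\ker\operatorname{Ad}$. So $Z\to\pi_1(G)$ is onto exactly when condition 1 holds, and it then splits exactly when condition 2 holds. Note that $\operatorname{Ad}[(1,g)]=R_{\hat g}(1)$ is given explicitly by Lemma 3.

For abelian $\mathfrak n$, the group $Z\cap N_\Gamma=\mathfrak n^{\mathfrak g}/\Gamma$ is divisible, so the Ext group vanishes. For a non-abelian example, take
$$\mathfrak e=\mathfrak u(2)\ltimes\mathbb C^2,\quad\mathfrak n=\mathfrak u(1)\ltimes\mathbb C^2,\quad G=SO(3),\quad\Gamma=1.$$
By uniqueness, $E_\Gamma=(\mathbb R\times SU(2))\ltimes\mathbb C^2$, where $\theta\in\mathbb R$ acts by $e^{i\theta}$. Its centre is infinite cyclic, generated by $(\pi,-1,0)$. The map $Z\to\pi_1(G)$ is therefore $\mathbb Z\to\mathbb Z/2$, which is onto but does not split. ∎

**Proof of Theorem C.** Suppose that (T) holds and $\Pi$ is discrete. Since $G$ is regular, every family is admissible. Hence $\xi\mapsto\langle\xi\rangle$ is a smooth map $C^\infty(I,\mathfrak e)\to E_\Pi$. By (5) and (9), the path $s\mapsto\langle\xi^{(s)}\rangle$ has logarithmic derivative $\xi$. So $E_\Pi$ is regular.

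Conversely, let $H$ be regular with Lie algebra $\mathfrak e$. We may take $H$ connected and simply connected. Integrate the inclusion and the projection to homomorphisms $i:N\to H$ and $P:H\to\tilde G$. Regularity of $H$ supplies the paths $\gamma_\xi$ of §4. As there, (T) holds and there is a homomorphism $\Phi:E\to H$ with $\Phi j=i$. So $\Pi\subset\ker i$, and it suffices to show that $i$ is injective near $1$.

Choose a local section $x\mapsto g_x$ of $PG\to\tilde G$ with $g_1=1$. Then $z(x)=\Phi[\hat g_x]$ is a smooth local section of $P$. Put $r(y)=y\,z(Py)^{-1}$ for $y$ near $1$. Since $Pr=1$, the Maurer–Cartan form $\delta r$ is $\mathfrak n$-valued. Hence $\delta r=\delta m$ near $1$ for a smooth $N$-valued map $m$ with $m(1)=1$. Since $r\circ i=i$, we get $\delta(m\circ i)=\delta(\mathrm{id}_N)$. Thus $m\circ i=\mathrm{id}$ near $1$. ∎

## 6. Proof of Theorem D

Let $\mathfrak e=\operatorname{Sec}(\mathcal A)$. All model spaces in this section are Fréchet, so smoothness can be tested along smooth curves [KM].

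A time-dependent section $\xi$ has a flow by algebroid automorphisms, covering the flow of $\rho\xi$ [CF, Appendix A]. It exists on all of $I$ because $M$ is compact. Pullback by this flow gives $R_\xi$, and
$$B_\xi(t)=R_\xi(t)^{-1}\int_0^tR_\xi\,d\xi.$$
Both are smooth, by smooth dependence of finite-dimensional flows on parameters. So every family is good, and we apply §2 with all families admissible. In particular, $\mathcal E=C^\infty(I,\mathfrak e)$ is a connected Lie group under $*$.

Let $K_x$ be the simply connected group of the isotropy algebra $\ker\rho_x$, and let $L_x$ be the leaf through $x$. By finite-dimensional Lie theory, $Z(K_x)_0$ is a vector group and $Z(K_x)/Z(K_x)_0$ is finitely generated. Hence the torsion subgroup of $Z(K_x)$ is finite.

We use three results of Crainic and Fernandes.

- **(CF1)** [CF, Proposition 1.3 and its proof]. Let $u$ be a family over $I$, let $\varphi_{s,t}$ be the time-$t$ flow of $\rho u_s$, and put $\gamma(s,t)=\varphi_{s,t}(x)$. Let $a$ and $b$ be the values of $u$ and $B_u(\partial_s)$ along $\gamma$. Then $a\,dt+b\,ds:TI^2\to\mathcal A$ is an algebroid morphism. In particular, $\rho b=\partial_s\gamma$.
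- **(CF2)** [CF, §§3.1–3.2]. There is a homomorphism $\partial_x:\pi_2(L_x,x)\to Z(K_x)$ with the following property. Suppose that a morphism $a\,dt+b\,ds$ covers $\gamma:(I^2,\partial I^2)\to(L_x,x)$, with $a|_{s=0}=0$ and $b|_{t=0,1}=0$. Then $\partial_x[\gamma]$ is the endpoint of the path in $K_x$ integrating $a|_{s=1}$.
- **(CF3)** [CF, §5.1]; see also [CMS]. Every Lie algebroid integrates to a local Lie groupoid.

Their multiplication is opposite to ours, which does not affect these statements.

### Only torsion monodromy occurs

**Lemma 7.** *If $\nu\in\mathcal E_0$, then the time-one flow of $\rho\nu$ is the identity. If also $\rho\nu=0$, then for every $x$ the path $k\in PK_x$ with $\delta k(t)=\nu(t)(x)$ ends at a central element of finite order.*

*Proof.* Choose $u$ with $u_0=0$, $u_1=\nu$ and $\Theta(u)=0$. By (CF1), $\varphi_{s,1}$ is independent of $s$, so it is the identity.

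Now suppose that $\rho\nu=0$. Then $\varphi_{s,t}=\mathrm{id}$ on all of $\partial I^2$. By (CF1) and (CF2), $k(1)=\partial_x[\gamma]$. It remains to show that $[\gamma]$ has finite order in $\pi_2(L)$, where $L=L_x$.

The vector fields $\rho u_s(t)$ are tangent to $L$. Their flows therefore define a continuous map $F:S^2\times L\to L$ with $F(*,\cdot)=\mathrm{id}$ and $F(\cdot,x)=\gamma$. Lift it to a map $\tilde F:S^2\times\tilde L\to\tilde L$ with $\tilde F(*,\cdot)=\mathrm{id}$.

We now use Gottlieb's argument. If $[\gamma]$ had infinite order in $\pi_2(\tilde L)=H_2(\tilde L;\mathbb Z)$, some $w\in H^2(\tilde L;\mathbb Q)$ would take the value $1$ on it. Then
$$\tilde F^*w=1\times w+\iota\times1,$$
where $\iota$ is the orientation class of $S^2$. Since $\tilde L$ is a finite-dimensional manifold, there is a least $r\ge1$ with $w^r=0$. But then
$$0=\tilde F^*(w^r)=r\,\iota\times w^{r-1}\neq0,$$
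a contradiction. ∎

### Proof of part 2

Take $G=\operatorname{Diff}(M)_0$ with the opposite multiplication, so that $\mathfrak g=\mathfrak X(M)$ has its usual bracket. This group is regular [KM], so every family is admissible in the sense of §3 as well. A vector bundle splitting of $\rho$ gives $\sigma$, and the operators $R_{\hat g}|_{\mathfrak n}$ verify (T).

For transitive $\mathcal A$, the Lie algebra bundle $\ker\rho$ is locally trivial. Hence the groups $K_x$ form a locally trivial Lie group bundle $\mathcal K$. Its sections form a regular Lie group with Lie algebra $\mathfrak n=\operatorname{Sec}(\ker\rho)$ [SW1]. Let $N$ be the universal cover of its identity component.

By Lemma 7, the covering $N\to\operatorname{Sec}(\mathcal K)_0$ maps $\Pi=\ker j$ to sections with values in the torsion subgroups of the centres $Z(K_x)$. These subgroups form a finite covering of $M$, which has only finitely many continuous sections because $M$ is connected. So $\Pi$ lies in the preimage of a finite set under a covering map, and is discrete. ∎

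### Proof of part 1

We make $E=\mathcal E/\mathcal E_0$ into a regular Lie group.

**Step 1: a local group.** Let $\mathcal G$ be a local Lie groupoid integrating $\mathcal A$, with target map $\mathbf t$. Compose arrows from left to right. A section $X$ extends to a left-invariant vector field $X^l$ tangent to the source fibres, and $[X,Y]^l=[X^l,Y^l]$.

Choose a metric and a metric connection $\nabla$ on $\mathcal A$. For $v\in\mathcal A_x$, let $a_v$ be the curve in $\mathcal A$, with base curve $\gamma_v$, defined by
$$a_v(0)=v,\qquad\dot\gamma_v=\rho a_v,\qquad\nabla_{\dot\gamma_v}a_v=0.$$
For small $v$, let $t\mapsto\operatorname{Exp}(tv)$ be the curve in the source fibre which starts at $1_x$ and has left-translated velocity $a_v$. The fibre derivative of $\operatorname{Exp}$ at zero is the identity. So $\operatorname{Exp}$ identifies neighbourhoods of $M$ in $\mathcal A$ and in $\mathcal G$. It thereby identifies small elements of $\mathfrak e$ with bisections near the unit.

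These bisections form a local Lie group under
$$(\alpha\beta)(x)=\alpha(x)\,\beta(\mathbf t\alpha(x)),\qquad\alpha^{-1}(x)=\alpha\big((\mathbf t\alpha)^{-1}x\big)^{-1}.$$
The operations are smooth because composition of maps and inversion of diffeomorphisms are smooth. The local right action $a\cdot\alpha=a\,\alpha(\mathbf ta)$ on $\mathcal G$ has fundamental vector fields $X^l$. So the Lie algebra of this local group is $\mathfrak e$, as in [SW1].

For a path $\zeta$ of bisections, the equation $\delta\zeta=\xi$ reads
$$\partial_t\zeta(t)(x)=\xi(t)^l\big(\zeta(t)(x)\big).$$
By compactness of $M$, for $\xi$ near $0$ it has a solution $\zeta_\xi$ on $I$ starting at the unit. This solution depends smoothly on $\xi$.

**Step 2: a local homomorphism.** Let $V\subset\mathfrak e$ be a small convex open neighbourhood of $0$. For families of paths $\zeta$ in $V$ starting at the unit, we have $R_{\delta\zeta}=\operatorname{Ad}\zeta$ and $B_{\delta\zeta}=\delta_Q\zeta$. By Lemma 2 and convexity,
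$$\psi:V\to E,\qquad\psi(\zeta(1))=[\delta\zeta]$$
is well defined. Since $\delta(\zeta\zeta')=\delta\zeta*\delta\zeta'$, it is multiplicative near the unit.

For $\xi$ near $0$ we have $[\xi]=\psi(\zeta_\xi(1))$. As $\mathcal E$ is connected, the image under $\psi$ of every neighbourhood of the unit generates $E$.

**Step 3: $\psi$ is injective near the unit.** By multiplicativity, it suffices to find $\varepsilon>0$ such that $\psi(\alpha)=1$ and $\sup|\alpha|<\varepsilon$ imply $\alpha=0$. Put $\zeta(t)=t\alpha$, so that $\delta\zeta\in\mathcal E_0$. The flow lines of $\rho\,\delta\zeta$ are the curves $\gamma_{\alpha(x)}$. By Lemma 7, each returns to its starting point at time $1$.

Embed $M$ in $\mathbb R^d$ and regard $\rho$ as $\mathbb R^d$-valued. Fix $x$, and put $v=\alpha(x)$ and $w=\dot\gamma_v=\rho a_v$. Since $a_v$ is parallel and has norm less than $\varepsilon$,
$$|\dot w|=|(\nabla_w\rho)(a_v)|\le C\varepsilon|w|,$$
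with $C$ independent of $x$ and $\alpha$. Gronwall's inequality gives
$$|w(t)-w(0)|\le(e^{C\varepsilon}-1)|w(0)|.$$
Since $\int_0^1w\,dt=0$, this forces $w(0)=0$ once $e^{C\varepsilon}<2$.

Thus $\rho\alpha=0$, and $\delta\zeta$ is the constant curve $\alpha$. By Lemma 7, $\exp\alpha(x)\in K_x$ is central and has finite order.

The brackets of the isotropy algebras are uniformly bounded, because they are restrictions of the smooth tensor $[X,Y]-\nabla_{\rho X}Y+\nabla_{\rho Y}X$. For small $\varepsilon$ we therefore have $\|\operatorname{ad}\alpha(x)\|<\log2$ for all $x$. Then $e^{\operatorname{ad}\alpha(x)}=\mathrm{id}$ implies $\operatorname{ad}\alpha(x)=0$. So $\alpha(x)$ lies in the Lie algebra of the vector group $Z(K_x)_0$, and its exponential has finite order. Hence $\alpha(x)=0$.

**Step 4: the global group.** We have embedded a local Lie group in $E$ so that every neighbourhood of the unit generates $E$. By the local description of Lie groups [N4, Theorem II.2.1], $E$ has a Lie group structure in which $\psi$ is a chart near the unit. The smoothness of conjugations required there follows by writing each element as a product of small elements. The Lie algebra of $E$ is $\mathfrak e$.

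The homomorphism $\mathcal E\to E$ equals $\xi\mapsto\psi(\zeta_\xi(1))$ near $0$, so it is smooth everywhere. The identity $\delta[u]=\Theta(u)$ holds for families near $0$ by Step 2, and then for all families by left invariance (4). By (5), the path $s\mapsto[\xi^{(s)}]$ has logarithmic derivative $\xi$, and its endpoint $[\xi]$ depends smoothly on $\xi$. So $E$ is regular. ∎
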